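\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\p}[1]{\medskip\noindent\emph{#1}.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MCG}{\operatorname{Map}}
\newcommand{\PMCG}{\operatorname{PMap}}
\newcommand{\G}{\overline{\PMCG_c(S)}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\flux}{\operatorname{flux}}
\let\emptyset\varnothing

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Automatic continuity via generics and walls]{Automatic Continuity of Pure Mapping Class Groups via Generics and Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

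\begin{document}

\begin{abstract}
We give a simpler proof of Dickmann's classification of the orientable infinite-type surfaces $S$, with arbitrary boundary, for which $\PMCG(S)$ or $\G$ has automatic continuity. In the positive cases, exchanging two compact subsurfaces shows that an open subgroup has ample generics. In the negative cases, we obtain discontinuous homomorphisms from Euler characteristics and from an elementary count of twisting in the hyperbolic plane. Fragmentation, uniform perfectness, curve graphs and projection complexes are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Our surfaces are connected, orientable and second countable, and their boundary is allowed to be noncompact. Self-homeomorphisms preserve orientation, and both they and their isotopies fix every boundary point. The isotopy classes form the \emph{mapping class group} $\MCG(S)$, which carries the quotient of the compact-open topology. We say $S$ has \emph{finite type} or \emph{infinite type} according to whether $\pi_1(S)$ is finitely generated. As in \cite{Dickmann}, the surface $S$ is assumed to have no \emph{degenerate end}, that is, no end with a neighborhood that is a disk minus some boundary points.

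A topological group has \emph{automatic continuity} if all of its homomorphisms to separable topological groups are continuous. Mann \cite{Mann} found the first big mapping class groups with this property and asked for a classification. Dickmann \cite{Dickmann} gave one for pure mapping class groups, and Bestvina--Domat--Rafi \cite{BDR} later treated the full mapping class groups of stable surfaces without boundary. Our purpose is to reprove Dickmann's classification by simpler means.

\p{Pure mapping class groups} Let $\PMCG(S)$ be the closed subgroup of $\MCG(S)$ acting trivially on the ends. To \emph{attach a handle} is to delete the interiors of two disjoint disks, its \emph{feet}, and glue in an annulus. A \emph{disk with handles} is obtained from a closed disk minus a closed totally disconnected set of boundary points by attaching an infinite, locally finite family of handles. The classification rests on the following condition.
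\begin{itemize}
\item[$(*)$] $S$ is the connected sum of a finite-type surface and finitely many disks with handles.
\end{itemize}

\begin{theorema}[Dickmann]
For $S$ of infinite type, $\PMCG(S)$ has automatic continuity if and only if $S$ satisfies $(*)$ and only finitely many of its ends are accumulated by genus.
\end{theorema}

\p{Limits of compactly supported maps} Write $\PMCG_c(S)$ for the countable group of classes having a compactly supported representative, and $\G$ for its closure.

\begin{theoremb}[Dickmann]
For $S$ of infinite type, $\G$ has automatic continuity if and only if $S$ satisfies $(*)$.
\end{theoremb}

We obtain the reverse directions from a stronger statement. A Polish group $V$ has \emph{ample generics} if, for each $k\geq1$, its action on $V^k$ by simultaneous conjugation has a comeager orbit.

\begin{theorem}\label{ample}
If an infinite-type surface $S$ satisfies $(*)$, then an open subgroup of $\G$ has ample generics. If $S$ is a disk with handles, then $\G$ itself has ample generics.
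\end{theorem}

The boundary is essential here, since big mapping class groups of surfaces without boundary never have ample generics \cite{HHMRSV}; see also \cite{LV}.

\p{Outline} Section \ref{surfaces} turns $(*)$ and its negation into usable statements about subsurfaces. Section \ref{tools} develops the tools, and Section \ref{main} proves the theorems and recovers the remaining results in the introduction of \cite{Dickmann}. Beyond standard facts about surfaces and Baire category, we quote a single theorem: ample generics imply automatic continuity (Kechris--Rosendal \cite{KR}). In particular, nothing from \cite{APV,DickmannBoundary,Dickmann,Domat,Mann} is assumed.

Dickmann proves the reverse directions by fragmenting a mapping class, cutting the surface into one-ended pieces, and running Mann's argument with the help of uniform perfectness \cite{DickmannBoundary} and almost disjoint families. We replace these steps with one observation: outside a suitable compact subsurface, the support of finitely many compactly supported maps can be exchanged with a distant copy. The model for this is the automorphism group of a free group of countably infinite rank, studied by Bryant--Evans \cite{BE}.

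The forward directions in \cite{Dickmann}, like the negative results in \cite{BDR}, depend on the work of Domat \cite{Domat}. That work uses subsurface projections \cite{MM}, projection complexes \cite{BBF15} and WWPD quasimorphisms \cite{BBF16}, together with pseudo-Anosov maps in low genus and the Birman exact sequence for the Loch Ness monster. We keep Domat's idea of detecting an infinite product of large twists by quasimorphisms of uniformly bounded defect. However, we build the quasimorphisms directly by counting chains of walls, and the same Dehn twist argument covers every surface that fails $(*)$.

\section{Surfaces with Noncompact Boundary}\label{surfaces}

We write $M^\circ=M\setminus\partial M$. Subsurfaces are closed subsets, and their frontiers consist of finitely many disjoint curves and properly embedded arcs. Compact subsurfaces are taken to be connected, and in an exhaustion each term is a neighborhood of the previous one. The \emph{complementary domains} of a compact subsurface $K$ are the closures of the finitely many components of $S\setminus K$. Let $\Stab(K)$ be the group of classes with a representative equal to the identity on $K$. We use the classification of compact surfaces, basic facts about curves \cite{FM}, and the following standard facts.

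\begin{itemize}
\item[(F1)] $\MCG(S)$ is Polish, and the groups $\Stab(K)$ are open and form a neighborhood basis of the identity.
\item[(F2)] (Isotopy extension \cite{EK}.) If $f$ and $f'$ are isotopic and $K$ is compact, then $uf=f'$ on $K$ for some compactly supported $u$ isotopic to the identity.
\end{itemize}
Also, a compactly supported homeomorphism of a surface $M$ can be isotoped in a collar so that its support is a compact subset of $M^\circ$.

\subsection{Recognizing disks with handles}

Dickmann \cite{DickmannBoundary} studies disks with handles through the Brown--Messer classification \cite{BM}. The one fact we need can be proved by hand. The diagonal step below is the usual compactness argument for Euler tours of infinite graphs; compare \cite{EGP}.

\begin{lemma}\label{connected}
Suppose $M^\circ$ has one end and $\partial M$ has no compact component. Then each compact subset of $M$ lies in a compact subsurface $L$ that has connected boundary and meets each component of $\partial M$ in an interval or not at all.
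\end{lemma}

\begin{proof}
Among the compact subsurfaces that contain the given set and meet $\partial M$ in this way, choose $L$ with the fewest boundary circles. No arc in $M^\circ$ outside $L$ joins two different circles, since adding a band along it would merge them. No circle bounds a compact subsurface of $M^\circ$ outside $L$, since this could be added to $L$. Thus, if $L'$ is $L$ with an open collar of $\partial L$ removed, then $M^\circ\setminus L'$ has one component for each circle, and none is relatively compact in $M^\circ$. As $M^\circ$ has one end, there is only one circle.
\end{proof}

\begin{lemma}\label{recognize}
If $\partial M\neq\emptyset$ and $M^\circ$ has one end and infinite genus, then $M$ is a disk with handles.
\end{lemma}

\begin{proof}
All components of $\partial M$ are lines, since the collar of a circle would be a planar neighborhood of the end of $M^\circ$. Exhaust $M$ by subsurfaces $L_j$ as in Lemma \ref{connected}. The oriented circle $\partial L_j$ cyclically orders the lines that it meets. After passing to a diagonal subsequence, the order on each finite set of lines is eventually constant, so there is a limiting cyclic order on all the lines. Given a compact set, take $j$ large and push $L_j$ slightly off the lines that miss this set. In this way we get a new exhaustion $K_n$ such that $\partial K_n$ is a single circle meeting $\partial M$ in intervals $I_1,\dots,I_r$, $r\geq 1$, which lie on distinct lines and occur in the limiting order.

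The circle $\partial K_{n+1}$ passes through $I_1,\dots,I_r$ in the same order. Hence $\overline{K_{n+1}\setminus K_n}$ has $r$ boundary circles, the $i$th consisting of the arcs of $\partial K_n$ and $\partial K_{n+1}$ from $I_i$ to $I_{i+1}$. By the classification of compact surfaces, $\overline{K_{n+1}\setminus K_n}$ is obtained from $r$ disks bounded by these circles by attaching finitely many handles. Likewise $K_1$ is obtained from one disk. Undoing this locally finite family of handles leaves an increasing union $D$ of disks $D_n$, where $D_{n+1}$ is formed by gluing one disk to each frontier arc of $D_n$.

Embed the $D_n$ successively in the closed unit disk so that the complement of $D_n$ consists of caps of diameter at most $2^{-n}$, cut off by its frontier arcs. The complement of $D$ is then a closed totally disconnected subset of the unit circle. There are infinitely many handles because $M$ has infinite genus.
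\end{proof}

\subsection{The two kinds of surface}

From now on $S$ has infinite type. Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive.

\begin{lemma}\label{good}
If $S$ satisfies $(*)$, it has an exhaustion $K_0\subset K_1\subset\cdots$ in which every complementary domain $U$ of every $K_n$ is a once-punctured disk or has $U^\circ$ one-ended and of infinite genus. For a disk with handles we may take $K_0=\emptyset$.
\end{lemma}

\begin{proof}
We can build $S$ from a compact surface by deleting finitely many interior points and a closed totally disconnected subset $Z$ of the boundary, and attaching handles that accumulate only at $Z$. Fix a compact set $C\subset S$. Choose disjoint disks about the punctures, containing no feet, and disjoint half-disks $B_1,\dots,B_r$ forming a neighborhood of $Z$. We take each $B_i$ to meet $Z$ and to have frontier disjoint from the feet. We take all these sets small enough to miss $C$ and the handles that meet $C$.

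Call a handle \emph{exceptional} if it has a foot outside $\bigcup B_i$, or if it joins two half-disks that are joined by only finitely many handles. There are finitely many such handles. Remove their feet, and no others, from the $B_i$ by pushing in fingers from the frontier arcs. What lies outside the punctured disks, the half-disks and the nonexceptional handles is now a compact subsurface $K\supset C$.

A complementary domain $U$ other than a punctured disk is a union of half-disks with handles, in which any two half-disks are joined by infinitely many handles or by none. Each half-disk contains infinitely many feet, since no end is degenerate, so $U$ has infinite genus. Moreover $U^\circ$ stays connected when we delete a large compact disk, with boundary missing the feet, from the interior of each half-disk, along with the finitely many handles meeting these disks. So $U^\circ$ has one end. The same reasoning applies to $U=S$ when $S$ is a disk with handles.
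\end{proof}

\begin{lemma}\label{bad}
Suppose $S$ fails $(*)$. Then there are a set $K_0\subset S^\circ$, either empty or a one-holed torus, and disjoint compact subsurfaces $\Sigma_1,\Sigma_2,\ldots\subset S^\circ\setminus K_0$, locally finite in $S$, with the following property. Each $\Sigma_n$ contains crossing curves $\gamma_n$ and $\alpha_n$ such that $\gamma_n$ separates $S^\circ$ into two subsurfaces, each of which is noncompact or contains the torus $K_0$.
\end{lemma}

\begin{proof}
We distinguish two cases.

\p{Case 1: $S^\circ$ has finitely many ends} Cutting off each end by a curve expresses $S$ as the connected sum of a closed surface and finitely many surfaces with one-ended interior. The summands of finite genus have finite type. Those of infinite genus with nonempty boundary are disks with handles, by Lemma \ref{recognize}. Since $(*)$ fails, some summand has infinite genus and empty boundary. Inside it choose a one-holed torus $K_0$, and then disjoint subsurfaces $\Sigma_n$ of genus two going out the end, each bounded by two curves that separate $K_0$ from that end. Let $\gamma_n$ cut $\Sigma_n$ into two twice-holed tori, and let $\alpha_n\subset\Sigma_n$ cross $\gamma_n$.

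\p{Case 2: $S^\circ$ has infinitely many ends} Put $K_0=\emptyset$. It is enough to find one suitable $\Sigma$ outside any given compact subsurface $K$ of $S$. The set $K\cap S^\circ$ accumulates at only finitely many ends of $S^\circ$, at most one for each component of $K\cap\partial S$. So some component of $S^\circ\setminus K$ is a neighborhood of infinitely many ends. In it, cut off disjoint neighborhoods of three ends by one curve each, leaving out a fourth end. Join the three curves by two disjoint arcs and thicken. The result is a four-holed sphere $\Sigma$, each boundary curve of which cuts off a noncompact subsurface of $S^\circ$. Any two crossing curves in $\Sigma$ will do.
\end{proof}

\section{Tools}\label{tools}

\subsection{Automatic continuity}

A group has automatic continuity as soon as an open subgroup does. For the reverse directions we combine this with the following result.

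\begin{theorem}[Kechris--Rosendal {\cite[Theorem 1.10]{KR}}]\label{KR}
Every Polish group with ample generics has automatic continuity.
\end{theorem}

Comeager orbits will be recognized by a standard test; compare \cite[Proposition 1.4]{KR}.

\begin{lemma}\label{orbit}
Let a Polish group $V_0$ act continuously on a Polish space, and let $V_0\geq V_1\geq\cdots$ be open subgroups forming a basis at the identity. If $V_0z$ is dense and every $V_nz$ is somewhere dense, then $V_0z$ is comeager.
\end{lemma}

\begin{proof}
Suppose closed sets $F_1,F_2,\dots$ cover $V_0z$. By Baire's theorem some set $\{g:gz\in F_j\}$ contains a coset $gV_n$, so $F_j$ has interior. Thus $V_0z$ is nonmeager. Being analytic, it is comeager in some nonempty open set, and hence in the union of the translates of that set. This union is open and dense.
\end{proof}

For the forward directions we find a subgroup of countable index that is not open. This rules out automatic continuity, because the action on its cosets is a discontinuous homomorphism to the symmetric group of a countable set, which is separable. Open subgroups of Polish groups have countable index, so it suffices to find such a subgroup inside an open subgroup.

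Recall that $\phi\colon H\to\Z$ is a \emph{quasimorphism of defect at most $d$} if $|\phi(gh)-\phi(g)-\phi(h)|\leq d$ for all $g,h\in H$. The next lemma is a form of Domat's strategy \cite{Domat}.

\begin{lemma}\label{discontinuous}
Let $H\leq\MCG(S)$ be closed, and let $h_1,h_2,\ldots\in H$ have disjoint, locally finite supports. Suppose $\phi_n\colon H\to\Z$ are quasimorphisms of uniformly bounded defect such that $\phi_n$ is unbounded on $\langle h_n\rangle$ and
\[
\phi_n\Big(\prod_j h_j^{m_j}\Big)=\phi_n(h_n^{m_n})\quad\text{for all integers }m_1,m_2,\dots.
\]
Then $H$ has a subgroup of countable index that is not open.
\end{lemma}

\begin{proof}
Let $E$ be the quotient of the $\Q$-vector space $\Q^\N$ by the bounded sequences. The bound on the defects makes $\Phi(h)=(\phi_n(h))_n$ a homomorphism $H\to E$. Choose $m_n$ with $|\phi_n(h_n^{m_n})|\geq n$, and put $f_k=\prod_{n\geq k}h_n^{m_n}$. Then $f_k\to1$, while $\Phi(f_k)$ is a nonzero vector independent of $k$. Choose a linear map $\ell\colon E\to\Q$ that does not kill this vector. The kernel of $\ell\circ\Phi$ has countable index and contains no $f_k$.
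\end{proof}

\subsection{Chains of walls}

The following is a variant of the counting quasimorphisms of Brooks \cite{Brooks}. Related counts use half-spaces in cube complexes \cite{FFT}, and our chains are modeled on the chains of curtains in \cite{PSZ}.

A \emph{wall} in a set $X$ is an ordered pair $w=(w^-,w^+)$ of disjoint subsets, which need not cover $X$. Walls $w,w'$ are \emph{transverse} if all four sets $w^\pm\cap w'^\pm$ are nonempty. Write $w<w'$ if $w^+\cup w'^-=X$. This implies $w^-\subset w'^-$, so the relation is transitive. A \emph{chain from $a$ to $b$} is a sequence $w_1<\dots<w_m$, possibly empty, with $a\in w_i^-$ and $b\in w_i^+$ for all $i$.

\begin{lemma}\label{walls}
Let a group $H$ act on $X$, preserving a family of walls no two of which are transverse. Suppose that for all $a,b\in X$ the chains from $a$ to $b$ in this family have a finite maximal length $P(a,b)$. Then for each $x\in X$,
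\[
\phi(h)=P(x,hx)-P(hx,x)
\]
is a quasimorphism of defect at most $9$.
\end{lemma}

\begin{proof}
Given $a,b,c\in X$, take longest chains from $a$ to $b$, from $b$ to $c$, and from $c$ to $a$. In each, delete the first wall, if there is one, whose positive side does not contain the third point. What remains is a \emph{head}, whose walls have the third point on the positive side, followed by a \emph{tail}, whose walls have it on the negative side.

The head of the first chain and the tail of the second are both chains from $a$ to $c$. Suppose both are nonempty. Let $w$ be the last wall of this head and $w'$ the first wall of this tail. Then
\[
a\in w^-\cap w'^-,\qquad b\in w^+\cap w'^-,\qquad c\in w^+\cap w'^+,
\]
so $w^-\cap w'^+=\emptyset$. If $v<w$ and $w'<v'$, then the complements of $v^+$ and $v'^-$ lie in these two disjoint sets, so $v<v'$. Hence, after deleting at most two walls, the head and the tail join to form a chain from $a$ to $c$. Doing the same at the other two corners gives
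\[
P(a,b)+P(b,c)+P(c,a)-9\leq P(a,c)+P(b,a)+P(c,b).
\]
Apply this to $(x,gx,ghx)$ and to $(gx,x,ghx)$, and use the invariance of $P$.
\end{proof}

\subsection{Twisting}

We use a signed twisting number in the style of Minsky \cite{Minsky}. Fix a complete hyperbolic metric on $S^\circ$. Every curve below crosses some other curve, so it can be identified with its geodesic representative.

Given a curve $y$, choose oriented upper half-plane coordinates on the universal cover in which a lift $\tilde y$ is the imaginary axis. Its stabilizer in the deck group is generated by $t(z)=\lambda z$ with $\lambda>1$. A geodesic crossing $\tilde y$ has endpoints $-\lambda^u$ and $\lambda^v$. We denote it by $(u,v)$ and call $v-u$ its \emph{slope}. Slopes are unchanged by the coordinate changes $z\mapsto cz$ and $z\mapsto-1/z$. Since $t(u,v)=(u+1,v+1)$,
\begin{equation}\label{cross}
t^k(u,v)\text{ crosses }(u',v')\iff k\text{ lies strictly between }u'-u\text{ and }v'-v.
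\end{equation}
The length of this interval is the difference of the two slopes. If a curve $a$ crosses $y$, its lifts are disjoint, so the slopes of those crossing $\tilde y$ differ by at most $1$. Let $\tau_y(a)$ be any one of these slopes.

\begin{lemma}\label{twist}
Let $a$ and $b$ cross $y$, and let $T_y$ be the Dehn twist about $y$, in the appropriate direction.
\begin{enumerate}[(i)]
\item For $g\in\G$, the numbers $\tau_{gy}(gb)-\tau_{gy}(ga)$ and $\tau_y(b)-\tau_y(a)$ differ by at most $4$.
\item $|\tau_y(T_y^ma)-\tau_y(a)-m|\leq3$ for all $m\in\Z$.
\item If $|\tau_y(a)-\tau_y(b)|>4$, then $i(a,y)<i(a,b)$. For fixed $a$ and $b$, only finitely many $y$ satisfy this hypothesis.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the three curves, $g$ agrees with a diffeomorphism compactly supported in $S^\circ$, whose lifts extend to the circle at infinity. In suitable coordinates for $y$ and $gy$, a lift acts on each of $u$ and $v$ by an increasing homeomorphism of $\R$ commuting with translation by $1$. Such a map changes the difference of two numbers by less than $1$. So a difference of slopes changes by less than $2$, and the choices of lifts of $ga$ and $gb$ contribute at most $2$ more.

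(ii) Support $T_y$ in an annulus about $y$, and consider the two complementary regions of its preimage that adjoin the strip about $\tilde y$. One lift of $T_y$ is the identity on the left region and equals $t$ on the right region. Both regions have ideal points other than $0$ and $\infty$, namely endpoints of other lifts of $y$. So this lift, which commutes with $t$, fixes some value of $u$ and adds $1$ to some value of $v$. Its $m$th power therefore changes every $u$ by less than $1$, and every $v$ by $m$ with error less than $1$. The choice of lift of $T_y^ma$ contributes at most $1$.

(iii) Put $p=i(a,y)$ and $q=i(a,b)$. List the lifts of $a$ crossing $\tilde y$ in order as $A_j$, $j\in\Z$, so that $tA_j=A_{j+p}$. By \eqref{cross}, we can number them so that some lift $\tilde b$ of $b$ crosses $\tilde y$, $A_0$ and $t^3A_0=A_{3p}$. List the lifts of $a$ crossing $\tilde b$ in order as $B_j$, starting at $B_0=A_0$ and heading toward $A_{3p}$. A generator $s$ of the stabilizer of $\tilde b$ satisfies $sB_j=B_{j+q}$. In either list, the terms between $A_0$ and $A_{3p}$ are exactly the lifts of $a$ that separate these two. Hence
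\[
A_j=B_j\qquad(0\leq j\leq3p).
\]
If $q\leq p$, it follows that $stA_j=A_{j+p+q}=tsA_j$ for $j=0,1$. A deck transformation preserving two different geodesics is trivial, so $st=ts$. This is impossible because the axes of $s$ and $t$ cross. Thus $p<q$.

Finally, $t$ is the unique deck transformation taking $(B_0,B_1)$ to $(B_p,B_{p+1})$. Up to the deck group there are at most $2q$ choices for the oriented line $\tilde b$ together with $B_0$, and there are fewer than $q$ choices for $p$. These determine $t$, and hence $y$.
\end{proof}

The proof of (iii) is a periodicity argument of Fine--Wilf type \cite{FW}. Since $i(a,y)<i(a,z)$ and $i(a,z)<i(a,y)$ cannot both hold, it gives the annular case of Behrstock's inequality \cite{Behrstock}: for pairwise crossing curves $a,y,z$,
\begin{equation}\label{behrstock}
|\tau_y(a)-\tau_y(z)|\leq4\qquad\text{or}\qquad|\tau_z(a)-\tau_z(y)|\leq4.
\end{equation}
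Another elementary proof of that inequality, due to Leininger, appears in \cite{Mangahas}.

\begin{proposition}\label{quasi}
Let $\gamma$ and $\alpha$ be crossing curves, and let $H\leq\G$ contain $T_\gamma$. Suppose any two distinct curves in the orbit $H\gamma$ cross. Then $H$ has a quasimorphism $\phi$ of defect at most $9$ that is unbounded on $\langle T_\gamma\rangle$, and such that $\phi(h)$ depends only on $(h\gamma,h\alpha)$.
\end{proposition}

\begin{proof}
Let $X$ be the set of pairs $(c,a)$ with $c\in H\gamma$ and $a$ a curve crossing $c$. For $x=(c,a)\in X$ and $y\in H\gamma$, set $\tau_y(x)=\tau_y(c)$ if $y\neq c$, and $\tau_y(x)=\tau_y(a)$ if $y=c$. Say that a wall $w$ in $X$ has \emph{center} $y\in H\gamma$ if
\[
\tau_{hy}(hx')-\tau_{hy}(hx)\geq10\qquad\text{for all }x\in w^-,\ x'\in w^+,\ h\in H.
\]
We apply Lemma \ref{walls} to the $H$-invariant family of walls that have a center.

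\p{No two walls are transverse} Let $w,w'$ have centers $y,z$. If $y=z$, then $w^-\cap w'^+$ and $w^+\cap w'^-$ cannot both be nonempty, as $\tau_y$ would be larger on each than on the other. If $y\neq z$, then $X$ is the union of
\[
\{x:|\tau_y(x)-\tau_y(z)|\leq4\}\qquad\text{and}\qquad\{x:|\tau_z(x)-\tau_z(y)|\leq4\}.
\]
Indeed, $(c,a)$ lies in one of them by definition if $c\in\{y,z\}$, and by \eqref{behrstock} otherwise. The first set misses a side of $w$ and the second misses a side of $w'$. These two sides are disjoint.

\p{Chains have bounded length} Consider a chain from $x=(c,a)$ to $x'=(c',a')$. A center $y\notin\{c,c'\}$ of one of its walls satisfies $\tau_y(c')-\tau_y(c)\geq10$, so there are finitely many possible centers by Lemma \ref{twist}(iii). For a wall $w$ of the chain with center $y$, let $\mu(w)=\sup\tau_y(w^-)$, which lies between $\tau_y(x)$ and $\tau_y(x')$. By Lemma \ref{twist}(ii), some $x''\in X$ has $\mu(w)+1\leq\tau_y(x'')\leq\mu(w)+8$. This point is not in $w^+$, so it is on the negative side of all later walls. Hence $\mu$ increases by at least $1$ from each wall with center $y$ to the next, which bounds their number.

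\p{The twist is detected} Define $\phi$ using $x=(\gamma,\alpha)$, and let $x_m=T_\gamma^mx=(\gamma,T_\gamma^m\alpha)$ for $m\geq0$. We have $\tau_y(x_m)=\tau_y(x)$ for $y\neq\gamma$, and $\tau_\gamma(x_m)\geq\tau_\gamma(x)+m-3$. Therefore $P(x_m,x)=0$. On the other hand, the walls
\[
w_r=\big(\{\tau_\gamma\leq r\},\ \{\tau_\gamma\geq r+14\}\big),\qquad r\in\R,
\]
have center $\gamma$ by Lemma \ref{twist}(i), and $w_r<w_{r+14}$. So $\phi(T_\gamma^m)=P(x,x_m)\geq\lfloor(m-3)/14\rfloor$.
\end{proof}

\subsection{Flux}\label{fluxsection}

To compare $\PMCG(S)$ with $\G$, we use the homomorphisms of Aramayona--Patel--Vlamis \cite{APV}, whose work was extended to noncompact boundary in \cite{DickmannBoundary}. Defining them by Euler characteristic handles every kind of boundary at once.

Let $U,U'$ be subsurfaces of $S$, possibly disconnected, that contain the same ends. Since their frontiers are compact, they agree outside a compact set. Put
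\[
\chi(U,U')=\chi(U'\cap L)-\chi(U\cap L),
\]
where the compact subsurface $L$ is a neighborhood of both frontiers and of the symmetric difference. Enlarging $L$ changes both terms equally. We have $\chi(U,U'')=\chi(U,U')+\chi(U',U'')$ and $\chi(gU,gU')=\chi(U,U')$. It follows that
\[
\flux_U(g)=\chi(U,gU)
\]
is a homomorphism on the group of homeomorphisms fixing every end. It depends only on the set of ends in $U$, and it is additive under disjoint unions. It vanishes if $gU=U$, and also if $g$ has compact support (take $L$ to contain the support). By (F2), applied to a neighborhood of the frontier of $U$, an isotopically trivial map is a product of maps of these two kinds. So $\flux_U$ is a homomorphism $\PMCG(S)\to\Z$.

\begin{lemma}\label{open}
If only finitely many ends of $S$ are accumulated by genus, then $\G$ is open in $\PMCG(S)$.
\end{lemma}

\begin{proof}
Choose a compact subsurface $K_0$ with at most one such end in each complementary domain. Let $g$ fix every end and be the identity on $K_0$. Given a compact subsurface $K$ that is a neighborhood of $K_0$, it suffices to find a compactly supported map that agrees with $g$ on $K$.

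Take $L\supset K\cup gK$ so large that, for each complementary domain $U$ of $K$, the surfaces $U\cap L$ and $gU\cap L$ are connected, compute $\flux_U(g)$, and carry all the genus of $U$ and $gU$ when this is finite. The map $g$ on the frontier of $U$ and the identity on $U\cap\partial L=gU\cap\partial L$ together give an orientation-preserving homeomorphism
\[
\partial(U\cap L)\to\partial(gU\cap L).
\]
Thus $\flux_U(g)=0$ exactly when the two surfaces have equal genus, and in that case this map extends to a homeomorphism $U\cap L\to gU\cap L$.

In particular $\flux_U(g)=0$ when $U$ has finite genus. Among the domains $U$ lying in a given complementary domain $U_0$ of $K_0$, at most one has infinite genus, and their fluxes sum to $\flux_{U_0}(g)=0$. So all the fluxes vanish. Now glue the extensions to $g|_K$ and to the identity outside $L$.
\end{proof}

\section{Proof of Main Results}\label{main}

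\subsection{Reverse directions of Theorems A and B}

By Theorem \ref{KR} and Lemma \ref{open}, both reverse directions follow from Theorem \ref{ample}.

\begin{proof}[Proof of Theorem \ref{ample}]
Take the exhaustion of Lemma \ref{good} and put $V_n=\G\cap\Stab(K_n)$. We show that $V_0$ has ample generics. Fix $k$. Products and conjugates of $k$-tuples are taken coordinatewise.

\p{Step 1: exchanging supports} We claim that for any nonempty open sets $O,O'\subset V_n^k$, some element of $V_n$ conjugates a point of $O$ into $O'$. Choose compactly supported tuples $b\in O$ and $c\in O'$. By (F2), their entries have compactly supported representatives equal to the identity on $K_n$. A once-punctured disk has trivial mapping class group. So, applying Lemma \ref{connected} to the interior of each remaining complementary domain $U$, we may assume that all the entries are supported in $C=\bigcup_UC_U$, where $C_U\subset U^\circ$ is compact with one boundary circle.

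Choose $m\geq n$ so that $C\subset K_m$, $bV_m^k\subset O$ and $cV_m^k\subset O'$. Since $U$ has infinite genus, $U^\circ\setminus K_m$ contains a copy of $C_U$. By the classification of compact surfaces, a homeomorphism compactly supported in $U^\circ$ exchanges $C_U$ with this copy. Let $h\in V_n$ be the product of these maps. The entries of $hch^{-1}$ and $h^{-1}bh$ are supported outside $K_m$. Therefore
\[
b\,(hch^{-1})\in O\qquad\text{and}\qquad h^{-1}\big(b\,(hch^{-1})\big)h=c\,(h^{-1}bh)\in O',
\]
which proves the claim. By Baire's theorem, the set $\Omega_n$ of tuples in $V_n^k$ whose $V_n$-orbit is dense in $V_n^k$ is comeager in $V_n^k$.

\p{Step 2: a generic tuple} Let $a\in V_0^k$ be supported in $K_n$. Its entries commute with $V_n$, so every point of $a\Omega_n$ has $V_n$-orbit dense in the open set $aV_n^k$. For each $N$, the countably many sets $aV_n^k$ of this form with $n\geq N$ cover all compactly supported tuples in $V_0^k$. Their union is thus open and dense, and the union $E_N$ of the corresponding sets $a\Omega_n$ is comeager in $V_0^k$.

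Choose $z\in\Omega_0\cap\bigcap_NE_N$. Its $V_0$-orbit is dense. Its $V_n$-orbit is somewhere dense for infinitely many $n$, and hence for all $n$. By Lemma \ref{orbit}, its $V_0$-orbit is comeager.
\end{proof}

\subsection{Forward directions of Theorems A and B}

In each case we produce a subgroup of countable index that is not open.

\begin{proof}[Proof of Theorem B]
Suppose $S$ fails $(*)$. Take $K_0,\Sigma_n,\gamma_n,\alpha_n$ from Lemma \ref{bad}, and let $H$ be the open subgroup $\G\cap\Stab(K_0)$. We first check that distinct curves in the $H$-orbit of $\gamma=\gamma_n$ cross, adapting an argument from \cite[Section 4]{Domat}.

Suppose $h\in H$ and $i(\gamma,h\gamma)=0$. Replace $h$ by a homeomorphism compactly supported in $S^\circ$ that has the same effect on the isotopy classes of $\gamma$ and of the curves in $K_0$. We may arrange that $h\gamma\cap\gamma=\emptyset$. Let $A,B\subset S^\circ$ be the two sides of $\gamma$, with $h\gamma\subset B$. Then $A$ meets $hA$. This is clear if $A$ is noncompact. Otherwise $A$ contains two crossing curves $\delta,\delta'\subset K_0$, and $h\delta'$, being isotopic to $\delta'$, meets $\delta$.

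As $A$ is connected and misses $h\gamma$, we get $A\subset hA$. The region between $\gamma$ and $h\gamma$ is compact, since $h$ has compact support. It has Euler characteristic zero, since $h(A\cap L)=hA\cap L$ for every large compact subsurface $L\subset S^\circ$. So it is an annulus, and $h\gamma$ is isotopic to $\gamma$, as required.

Proposition \ref{quasi} now gives a quasimorphism $\phi_n$ on $H$ for each pair $(\gamma_n,\alpha_n)$. Twists supported in the other $\Sigma_j$ do not move this pair, so Lemma \ref{discontinuous} applies with $h_n=T_{\gamma_n}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
There are two ways for the conditions to fail.

\p{Case 1: finitely many ends accumulated by genus, and $(*)$ fails} By Lemma \ref{open}, the subgroup of $\G$ just constructed also has countable index in $\PMCG(S)$, and it is not open there.

\p{Case 2: infinitely many ends accumulated by genus} Let $e$ be a limit point of these ends. Build an exhaustion $K_n$, writing $W_n$ for the complementary domain of $K_n$ containing $e$, as follows. Choose $K_{n+1}$ so large that $W_n\cap K_{n+1}$ is connected and $W_n$ contains, besides $W_{n+1}$, two complementary domains $U_n,U_n'$ of $K_{n+1}$ of infinite genus. The connected subsurfaces
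\[
N_n=U_n\cup(W_n\cap K_{n+1})\cup U_n'
\]
are locally finite and have disjoint interiors.

In $N_n^\circ$, run a proper line from an end in $U_n'$ to an end in $U_n$ through a bi-infinite, locally finite sequence of disjoint one-holed tori. A regular neighborhood of the line and the tori is a strip with a row of handles. Let $h_n\in\PMCG(S)$ be the \emph{handle shift} \cite{PV} that moves this row along by one step and is the identity outside the strip. It carries one handle across a transverse arc of the strip, so $\flux_{U_n}(h_n)=\pm2$. Any product of powers of the other $h_j$ is the identity on $U_n$. Hence Lemma \ref{discontinuous} applies with $H=\PMCG(S)$ and $\phi_n=\flux_{U_n}$.
\end{proof}

\subsection{Consequences}

The first corollary recovers \cite[Corollary 1.1]{Dickmann}, and the second contains \cite[Theorems 1.2 and 1.3]{Dickmann}.

\begin{corollary}
If $S$ is a disk with handles, then $\G$ has no nontrivial countable quotient.
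\end{corollary}

\begin{proof}
By Theorem B, the kernel of a homomorphism to a countable group is open and closed. By Theorem \ref{ample} there is a dense conjugacy class. It meets the kernel, so it lies in the kernel, which is therefore the whole group.
\end{proof}

\begin{corollary}
For an infinite-type surface $S$ with finitely many ends, $\MCG(S)$ has automatic continuity if and only if $S$ satisfies $(*)$.
\end{corollary}

\begin{proof}
Here $\PMCG(S)$ is closed and of finite index, hence open. We have shown that it has automatic continuity if $(*)$ holds, and a nonopen subgroup of countable index otherwise.
\end{proof}

\end{document}
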